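# A short proof of global existence for the Hookean dumbbell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dębiec and Süli on generalised dissipative solutions of the Hookean Navier–Stokes–Fokker–Planck system. It covers every dimension $d\ge2$, the two-dimensional closure to the Oldroyd-B system, and uniqueness for that system. The proof uses a single approximating sequence and only weak convergence of the probability density. In two dimensions it also shows that the defect measure is zero whenever the initial conformation tensor is square integrable.

## 1. Statement and background

### 1.1 Notation

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $T,\nu,\mu>0$. Put $Q=(0,T)\times\Omega$, $\mathcal O=\Omega\times\mathbb R^d$, $M(q)=(2\pi)^{-d/2}e^{-|q|^2/2}$ and $d\gamma=M\,dq\,dx$. The *moments* of a function $f(x,q)$ are
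$$[g]_f=\int_{\mathbb R^d}g(q)f(\cdot,q)M(q)\,dq,\qquad \sigma(f)=[q\otimes q]_f .$$
The Hookean dumbbell model for the velocity $u$ and the density $\psi=Mf$ is
$$\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=\operatorname{div}\sigma(f),\qquad \operatorname{div}u=0,$$
$$\partial_t\psi+u\cdot\nabla_x\psi+\operatorname{div}_q\big((\nabla u)q\,\psi\big)=\mu\Delta_x\psi+\operatorname{div}_q(M\nabla_qf),$$
with $u=0$ and a Neumann condition for $\psi$ on $\partial\Omega$. Here $(\nabla u)_{ij}=\partial_ju_i$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $C_w$ for weakly continuous functions. The spaces we use are:

- $V$, the divergence-free fields in $H^1_0(\Omega)^d$, and $H$, its closure in $L^2$;
- $W=V\cap C^1(\overline\Omega)^d$, with the $C^1$ norm;
- $X=\{\phi:\ \phi,\nabla_x\phi,\nabla_q\phi\in L^2(\gamma)\}$;
- $\mathcal P=\{f\in L^1(\gamma):\ f\ge0,\ [1]_f=1\text{ a.e. in }\Omega\}$.

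With $F(s)=s\log s-s+1$, set
$$a(f,\phi)=\int(\mu\nabla_xf\cdot\nabla_x\phi+\nabla_qf\cdot\nabla_q\phi)\,d\gamma,\qquad \mathcal E(f)=\int F(f)\,d\gamma,\qquad \mathcal I(f)=4a(\sqrt f,\sqrt f),$$
where $\mathcal I(f)=\infty$ if $\sqrt f\notin X$.

The weak forms of the momentum equation (with a defect $m$), the Fokker–Planck equation and the Oldroyd-B equation are the following identities, required for all $t\in[0,T]$:
$$(u(t),\vartheta(t))-(u_0,\vartheta(0))=\int_0^t\Big\{(u,\partial_t\vartheta)+(u\otimes u-\nu\nabla u-\sigma,\nabla\vartheta)-\langle m,\nabla\vartheta\rangle\Big\},\tag{1}$$
$$\int\big(f(t)\phi(t)-f_0\phi(0)\big)d\gamma=\int_0^t\Big\{\int f\big(\partial_t\phi+u\cdot\nabla_x\phi+(\nabla u)q\cdot\nabla_q\phi\big)d\gamma-a(f,\phi)\Big\},\tag{2}$$
$$\begin{aligned}(\sigma(t),\Phi(t))-(\sigma_0,\Phi(0))=\int_0^t\Big\{&(\sigma,\partial_t\Phi)-\mu(\nabla\sigma,\nabla\Phi)-2(\sigma-I,\Phi)\\&+\big((\nabla u)\sigma+\sigma(\nabla u)^{\mathsf T}-(u\cdot\nabla)\sigma,\Phi\big)\Big\}.\end{aligned}\tag{3}$$

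For $d=2$, a *weak solution of the Oldroyd-B system* is a pair $(u,\sigma)\in C_w([0,T];L^2)\cap L^2(0,T;V\times H^1)$ such that (1) holds with $m=0$ for all $\vartheta\in L^2(0,T;V)\cap W^{1,1}(0,T;L^2)$, and (3) holds for all $\Phi\in W^{1,1}(0,T;H^1)$.

### 1.2 The theorem

**Theorem.** *Let $u_0\in L^2(\Omega)^d$ be divergence free, let $f_0\in\mathcal P$ with $\mathcal E(f_0)<\infty$, and put $\sigma_0=\sigma(f_0)$.*

**(a)** *There exist $u\in C_w([0,T];H)\cap L^2(0,T;V)$, $f\in C_w([0,T];L^1(\gamma))$, and a bounded weak-$*$ measurable family $m(t)$ of symmetric positive semidefinite matrix-valued measures on $\overline\Omega$, with the following properties for every $s>d+1$.*

- *$f(t)\in\mathcal P$ for all $t$, $\sqrt f\in L^2(0,T;X)$, and $Mf\in H^1(0,T;H^s(\mathcal O)')$.*
- *Identity (1) holds with $\sigma=\sigma(f)$ for all $\vartheta\in L^2(0,T;V)\cap L^1(0,T;C^1(\overline\Omega))\cap W^{1,1}(0,T;L^2)$.*
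- *Identity (2) holds for all $\phi\in W^{1,1}(0,T;H^s(\mathcal O))$.*
- *With $e(t)=\int_\Omega\operatorname{tr}\sigma(f(t))+\operatorname{tr}m(t)(\overline\Omega)$, for a.e. $t$,*
$$\tfrac12\|u(t)\|^2+\tfrac12e(t)+\int_0^t\big(\nu\|\nabla u\|^2+e-d|\Omega|\big)\le\tfrac12\|u_0\|^2+\tfrac12\int_\Omega\operatorname{tr}\sigma_0.\tag{4}$$
- *For every $t$,*
$$\tfrac12\|u(t)\|^2+\mathcal E(f(t))+\int_0^t\big(\nu\|\nabla u\|^2+\mathcal I(f)\big)\le\tfrac12\|u_0\|^2+\mathcal E(f_0).\tag{5}$$

**(b)** *If $d=2$ and $\sigma_0\in L^2(\Omega)$, the solution constructed in (a) has $m=0$. The pair $(u,\sigma(f))$ is the unique weak solution of the Oldroyd-B system, and $\sigma(f)\in L^{2p/(p-2)}(0,T;L^p(\Omega))$ for $2\le p<\infty$.*

This gives the main theorem of Dębiec and Süli [7, Theorem 3.1], with $\hat\psi=f$, $m_{NS}=m$ and $m_{OB}=\operatorname{tr}m$. Their compatibility condition holds with constant $\zeta$, because positivity of $m$ gives
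$$|\langle m(t),\nabla\vartheta\rangle|\le\|\nabla\vartheta\|_\infty\operatorname{tr}m(t)(\overline\Omega).$$

**A factor $\frac12$ in [7].** The energy inequality printed in [7, Definition 2.1] has coefficient $1$ on $m_{OB}(t)$. The inequality proved for $m_{OB}=\operatorname{tr}m_{NS}$ at the end of [7, §4.7] has coefficient $\frac12$, and is exactly (4). The printed inequality also follows verbatim from (4), on normalising $m_{OB}=\frac12\operatorname{tr}m$. When $m\neq0$, neither the proof in [7] nor this one gives coefficient $1$ together with $m_{OB}=\operatorname{tr}m$.

### 1.3 Previous results and what is new

Barrett and Süli [2] constructed solutions with a positive semidefinite defect measure for $d=2,3$. Dębiec and Süli [7] added the energy inequality (4), for all $d\ge2$. For $d=2$ and $\sigma_0\in L^2$ they showed that $(u,\sigma(f)+m)$ is the unique weak solution of the Oldroyd-B system. I know of no other proof of their theorem.

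Two-dimensional solutions with $m=0$ were known under extra hypotheses. Both [2] and [7, Corollary 3.3] assume $\partial\Omega\in C^{2,\alpha}$ and $u_0\in V$, with $\sigma_0\in H^1$ and $\sigma_0\in W^{1/2,4/3}$ respectively. La [8] treats $\mathbb R^2$, with $u_0\in H^2$ and control of all initial moments.

The proof below is simpler in three ways.

1. **One limit instead of four.** The proof in [7] uses two Galerkin levels, a truncation of the density and a cut-off in $q$, and removes them in turn. We use one index, and neither discretise the density nor truncate it in the equation. The approximate stress is dominated by the approximate conformation tensor. This gives (4) directly, without the two intermediate defect measures of [7, §4.6].

2. **No strong compactness of the density.** In [7] it is obtained from local interpolation and the div–curl lemma. Here we only use that moments with bounded weights are bounded in $L^2(0,T;H^1)$. After an integration by parts in $x$, strong convergence of the velocity is enough for the drag term.

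3. **One estimate in two dimensions.** In [7, §5], evolution equations are derived and estimated for three different approximate tensors. Here one Gronwall lemma gives the stress bound, tightness of second moments, and uniqueness.

The tightness also gives a stronger conclusion, which is new to my knowledge: **$m=0$ in (b), on Lipschitz domains and with only $u_0,\sigma_0\in L^2$.**

Several ingredients are borrowed. The cut-off in the drag term and the test function $\log(f+\delta)$ are as in [7], which adapts [4]. The defect measure comes from [2]. The two-dimensional $L^2$ stress estimate goes back to [1, 6], and the systematic use of moments appears in [8]. As I recall, Barrett and Süli also integrated the drag term by parts in $x$ in work on corotational models. No result about polymer models is used below.

## 2. Standard facts

**(S1) Lions' theorem** [9, Ch. 3]. Let $\tau\le T$, $h\in L^2(0,\tau;X')$ and $y_0\in L^2(\gamma)$. The problem $y'+a(y,\cdot)=h$, $y(0)=y_0$ has a unique solution in $L^2(0,\tau;X)\cap H^1(0,\tau;X')$. It satisfies
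$$\|y\|_{C([0,\tau];L^2(\gamma))}\le C\big(\|y_0\|_{L^2(\gamma)}+\|h\|_{L^2(0,\tau;X')}\big),$$
with $C$ independent of $\tau$.

**(S2) Chain rules**, all obtained by mollifying in time. For $y$ as in (S1) and $\beta'$ Lipschitz, $\frac d{dt}\int\beta(y)\,d\gamma=\langle y',\beta'(y)\rangle$. If $Y$ is $V$ or $H^1(\Omega)$, $z\in L^2(0,T;Y)$ and $z'\in L^2(0,T;Y')$, then $z\in C([0,T];L^2)$ and $\|z\|^2$ is absolutely continuous with derivative $2\langle z',z\rangle$. The same holds if $z\in L^2(0,T;H^1)\cap L^4(Q)$ and $z'\in L^2(0,T;(H^1)')+L^{4/3}(Q)$; see [5, Ch. II, §1].

**(S3) Weak compactness and semicontinuity.** The sets $\{f\in\mathcal P:\mathcal E(f)\le C\}$ are convex, closed and uniformly integrable. Hence they are weakly compact in $L^1(\gamma)$, by the Dunford–Pettis theorem [3, Ch. 4].

On nonnegative functions in $L^1(\gamma)$, both $\mathcal E$ and $\mathcal I$ are convex and strongly lower semicontinuous, hence weakly lower semicontinuous. For $\mathcal I$, convexity follows from $|\partial\sqrt{h_1^2+h_2^2}|^2\le|\partial h_1|^2+|\partial h_2|^2$. Strong semicontinuity holds because $f_k\to f$ in $L^1$ implies $\sqrt{f_k}\to\sqrt f$ in $L^2$.

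**(S4) Lipschitz domains.** Smooth, compactly supported, divergence-free fields are dense in $V$ [10, Ch. I], so $W$ is dense in $V$. By density of smooth functions in $H^1$, we have $(zv,\nabla z)=0$ for $z\in H^1$ and $v\in W$; if $d=2$, this holds for all $v\in V$. For $d=2$ and $2\le p<\infty$, the Gagliardo–Nirenberg inequality reads
$$\|z\|_{L^p}\le C\|z\|^{2/p}\|z\|_{H^1}^{1-2/p}.\tag{6}$$

## 3. The approximate problem

The space $W$ is separable. Choose finite-dimensional subspaces $W_1\subset W_2\subset\cdots$ whose union is dense in $W$. Fix a radially nonincreasing $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball, and let $\chi_n(q)=\chi(q/n)$. Thus $0\le\chi_n\uparrow1$.

Young's inequality $f|q|^2/4\le F(f)+e^{|q|^2/4}$ gives
$$\int_\Omega\operatorname{tr}\sigma(f)\le4\mathcal E(f)+C.\tag{7}$$
Define the bounded initial density
$$f_{0,n}=\min(f_0,n)+1-[1]_{\min(f_0,n)}.$$
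Then $f_{0,n}\in\mathcal P$, $f_{0,n}\le f_0+1$, and $f_{0,n}\to f_0$ a.e. Also $F(f_{0,n})\le C(1+F(f_0))$. By dominated convergence, $f_{0,n}\to f_0$ in $L^1(\gamma)$, $\sigma(f_{0,n})\to\sigma_0$ in $L^1(\Omega)$, and $\mathcal E(f_{0,n})\to\mathcal E(f_0)$.

We seek $u=u_n$ with values in $W_n$, and $f=f_n$, such that
$$(u',w)=(u\otimes u-\nu\nabla u-S,\nabla w)\qquad(w\in W_n),\tag{8}$$
$$\langle f',\phi\rangle+a(f,\phi)=\int f\,b\cdot\nabla_{x,q}\phi\,d\gamma\qquad(\phi\in X),\tag{9}$$
where
$$S=S_n=[\chi_n\,q\otimes q]_f,\qquad b=\big(u,\ \chi_n(\nabla u)q\big).$$
The initial data are $f_{0,n}$ and the $L^2$ projection of $u_0$ onto $W_n$.

**Local existence.** Since $W_n$ is finite dimensional, $\|b\|_\infty\le C_n\|u\|$. So the right sides of (8) and (9) are sums of bounded linear and bilinear maps from $Z=W_n\times L^2(\gamma)$ to $W_n'\times X'$.

Insert a given element of $C([0,\tau];Z)$ in the right sides and solve the resulting linear problem. By (S1), this defines a map of $C([0,\tau];Z)$ into itself whose Lipschitz constant on any fixed ball is $O(\sqrt\tau)$. Banach's fixed point theorem gives a solution for a time that depends only on $n$ and the norm of the data in $Z$. The solution therefore continues as long as it stays bounded in $Z$.

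**Positivity.** Take $\phi=f$ or $\phi=\min(f,0)$ in (9). In either case
$$\frac12\frac d{dt}\int\phi^2d\gamma+a(\phi,\phi)=\int\phi\,b\cdot\nabla_{x,q}\phi\,d\gamma\le a(\phi,\phi)+C_n\|u\|^2\int\phi^2d\gamma .$$
By Gronwall's lemma, $f\ge0$, and $f$ stays bounded in $L^2(\gamma)$ as long as $\|u\|$ stays bounded.

**The moment identity.** Let $g(q)$ be smooth, with all derivatives of polynomial growth, and write $[g]=[g]_f$. The maps $\varphi\mapsto\varphi g$ from $H^1(\Omega)$ to $X$ and $f\mapsto[g]_f$ from $X$ to $H^1(\Omega)$ are bounded. Hence $[g]\in L^2(0,\tau;H^1)\cap H^1(0,\tau;(H^1)')$.

For vector fields $G(q)$ of the same class, Gaussian integration by parts gives
$$\int G\cdot\nabla_qf\,M\,dq=[q\cdot G-\operatorname{div}G].\tag{10}$$
Put $Lg=\Delta g-q\cdot\nabla g$. Taking $\phi=\varphi g$ in (9), we obtain, for all $\varphi\in H^1(\Omega)$,
$$\frac d{dt}([g],\varphi)+\mu(\nabla[g],\nabla\varphi)=([g]u,\nabla\varphi)+\big(\nabla u:[\chi_n\nabla g\otimes q]+[Lg],\ \varphi\big).\tag{11}$$

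**Mass, energy and global existence.** Take $g=1$ in (11) and test with $[1]-1$. By (S4), $\|[1]-1\|$ is nonincreasing. It vanishes initially, so $f(t)\in\mathcal P$.

Next take $g=|q|^2/2$ and $\varphi=1$ in (11), and $w=u$ in (8). With $\sigma_n=\sigma(f_n)$, this gives
$$\frac12\frac d{dt}\int_\Omega\operatorname{tr}\sigma_n+\int_\Omega(\operatorname{tr}\sigma_n-d)=(S,\nabla u),\qquad \frac12\frac d{dt}\|u\|^2+\nu\|\nabla u\|^2=-(S,\nabla u).\tag{12}$$
Adding and integrating in time,
$$\tfrac12\|u_n(t)\|^2+\tfrac12\int_\Omega\operatorname{tr}\sigma_n(t)+\int_0^t\Big(\nu\|\nabla u_n\|^2+\int_\Omega(\operatorname{tr}\sigma_n-d)\Big)\le\tfrac12\|u_0\|^2+\tfrac12\int_\Omega\operatorname{tr}\sigma(f_{0,n}).\tag{13}$$
Since $\sigma_n\ge0$, the velocity stays bounded, and the solution exists on $[0,T]$. Moreover, uniformly in $n$, $u_n$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and the matrices $0\le S_n\le\sigma_n$ are bounded in $L^\infty(0,T;L^1)$. From now on, constants $C$ do not depend on $n$.

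**Entropy.** For $\delta>0$, take $\phi=\log(f+\delta)$ in (9):
$$\mathcal E(f(t)+\delta)+\int_0^t\mathcal I(f+\delta)=\mathcal E(f_{0,n}+\delta)+\int_0^t\!\!\int\frac f{f+\delta}\,b\cdot\nabla_{x,q}f\,d\gamma .$$
Let $\delta\to0$. Use (S3) on the left. On the right use dominated convergence, noting that $\nabla_{x,q}f=0$ a.e. on $\{f=0\}$. By (10), $[1]=1$ and $\operatorname{div}u=0$,
$$\int b\cdot\nabla_{x,q}f\,d\gamma=(S,\nabla u)-([\nabla\chi_n\otimes q],\nabla u).$$
Since $f\in\mathcal P$, Cauchy–Schwarz in $q$ gives $|[\nabla\chi_n\otimes q]|\le Cn^{-1}(\operatorname{tr}\sigma_n)^{1/2}$. By (13), the last term is therefore $O(1/n)$ in $L^1(0,T)$. Adding the second identity in (12), we obtain
$$\tfrac12\|u_n(t)\|^2+\mathcal E(f_n(t))+\int_0^t\big(\nu\|\nabla u_n\|^2+\mathcal I(f_n)\big)\le\tfrac12\|u_0\|^2+\mathcal E(f_{0,n})+\frac Cn.\tag{14}$$

## 4. The limit: proof of (a)

Write $[g]_n=[g]_{f_n}$.

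**Step 1: two bounds.** Let $f\in\mathcal P$ with $\mathcal I(f)<\infty$, let $u\in V$, and let $g$ be bounded. Since $\nabla f=2\sqrt f\,\nabla\sqrt f$ and $[1]_f=1$, Cauchy–Schwarz gives
$$|[g]_f|\le\|g\|_\infty,\qquad \mu\|\nabla[g]_f\|^2\le\|g\|_\infty^2\,\mathcal I(f),\tag{15}$$
and
$$J(u,f):=\int\big(|\nabla_{x,q}f|+f|u|+f|\nabla u||q|\big)d\gamma\le C\big(\mathcal I(f)^{1/2}+\|u\|\big)+\|\nabla u\|\Big(\int_\Omega\operatorname{tr}\sigma(f)\Big)^{1/2}.\tag{16}$$
By (13) and (14), $J(u_n,f_n)$ is bounded in $L^2(0,T)$.

**Step 2: compactness.** By (13), (14) and (S3), all the pairs $(u_n(t),f_n(t))$ lie in one weakly compact subset of $H\times\mathcal P$. For $w\in W_k$, $n\ge k$ and $\phi\in C_c^\infty(\mathbb R^{2d})$, equations (8) and (9) give
$$\Big|\frac d{dt}(u_n,w)\Big|\le C_w(1+\|\nabla u_n\|),\qquad \Big|\frac d{dt}\int f_n\phi\,d\gamma\Big|\le C_\phi\, J(u_n,f_n).$$
The right sides are bounded in $L^2(0,T)$, so these pairings are equicontinuous in $t$. Countably many of them separate points, and therefore metrise the weak topology on the compact set. By the Arzelà–Ascoli theorem, along a subsequence,
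$$u_n(t)\rightharpoonup u(t)\ \text{ in }H,\qquad f_n(t)\rightharpoonup f(t)\ \text{ in }L^1(\gamma),\qquad\text{for every }t.$$
The limits are weakly continuous in $t$, with $f(t)\in\mathcal P$ and $f(0)=f_0$.

We also have $u_n\rightharpoonup u$ in $L^2(0,T;V)$. Since $L^2$ embeds compactly in $H^{-1}$, the norms $\|u_n(t)-u(t)\|_{H^{-1}}$ tend to zero for each $t$, and they are uniformly bounded. The inequality $\|v\|^2\le\|v\|_{H^{-1}}\|v\|_{H^1}$ on $H^1_0$ then gives
$$u_n\to u\quad\text{in }L^2(Q).\tag{17}$$
By (15), for every bounded $g$,
$$[g]_n\rightharpoonup[g]_f\ \text{ in }L^2(0,T;H^1),\qquad [g]_n(t)\rightharpoonup[g]_f(t)\ \text{ in }L^2\ \text{ for every }t.\tag{18}$$

Inequality (5) follows from (14), (S3) and Fatou's lemma. In particular $\sqrt f\in L^2(0,T;X)$. By (7) and (16), also $\sigma(f)\in L^\infty(0,T;L^1)$ and $J(u,f)\in L^2(0,T)$.

**Step 3: the Fokker–Planck equation.** Suppose that $z_n\rightharpoonup z$ in $L^2(0,T;H^1)$ and $\varphi\in C^1(\overline\Omega)$. Because $u_n$ and $u$ vanish on $\partial\Omega$, (17) gives
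$$\int_0^t\!\!\int_\Omega\varphi z_n\,\partial_ju_n=-\int_0^t\!\!\int_\Omega\partial_j(\varphi z_n)\,u_n\ \longrightarrow\ -\int_0^t\!\!\int_\Omega\partial_j(\varphi z)\,u=\int_0^t\!\!\int_\Omega\varphi z\,\partial_ju.\tag{19}$$

Let $\varphi,g\in C_c^\infty(\mathbb R^d)$, and integrate (11) over $(0,t)$. For large $n$, $\chi_n=1$ on the support of $g$. The term containing $\nabla u_n$ converges by (18) and (19). The other terms converge by (17) and (18). Reversing the integration by parts (10), which is legitimate because $g$ has compact support, we obtain (2) for $\phi=\varphi(x)g(q)$.

These products span a dense subspace of $H^s(\mathbb R^{2d})$, hence, by restriction, of $H^s(\mathcal O)$. For $s>d+1$ we have $H^s(\mathcal O)\subset W^{1,\infty}(\mathcal O)$. So for time-independent $\phi$, the integrand on the right of (2) is bounded by $CJ(u,f)\|\phi\|_{H^s}$. It follows that (2) holds for all $\phi\in H^s(\mathcal O)$, and that $Mf\in H^1(0,T;H^s(\mathcal O)')$.

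**Step 4: defect, momentum and energy.** Along a further subsequence, $S_n$ converges weak-$*$ in the dual of $L^1(0,T;C(\overline\Omega))$. The limit is a bounded weak-$*$ measurable family of symmetric matrix-valued measures $\overline S(t)$.

For $n\ge k$ we have $S_n\ge[\chi_kq\otimes q]_n$ as matrices. By (18), $\overline S\ge[\chi_kq\otimes q]_f$. Letting $k\to\infty$ gives
$$m:=\overline S-\sigma(f)\ge0 .$$

Integrate (8) over $(0,t)$ and let $n\to\infty$, using (17) for the quadratic term. This gives (1) for time-independent $\vartheta\in\bigcup_kW_k$, and by density for all $\vartheta\in W$.

Inequality (13) remains true if $\sigma_n$ is replaced on its left side by the smaller matrix $S_n$. Also $\int_\Omega\operatorname{tr}S_n\to e$ weak-$*$ in $L^\infty(0,T)$. Multiply the modified inequality by any bounded $\eta(t)\ge0$ and integrate over $(0,T)$. Letting $n\to\infty$, with weak lower semicontinuity for the viscous term, we obtain (4).

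**Step 5: time-dependent test functions.** By the product rule, (1) and (2) extend to finite sums $\sum_i\eta_i(t)v_i$, where $\eta_i\in C^1([0,T])$ and the $v_i$ are time-independent test functions. Such sums are dense in the stated classes: reflect at $0$ and $T$, mollify in time, and approximate the time derivative by piecewise linear functions. By the bounds above, each term of (1) and (2) is continuous in the norm of the corresponding class. This proves (a). ∎

## 5. Two dimensions: proof of (b)

Let $d=2$ and $\sigma_0\in L^2(\Omega)$.

**Lemma.** *Let $z\in C([0,T];L^2)\cap L^2(0,T;H^1)$, with $\|z\|^2$ absolutely continuous. Suppose that*
$$\frac d{dt}\|z\|^2+\kappa\|\nabla z\|^2\le\int_\Omega P|z|^2$$
*for some $\kappa>0$ and $P\in L^2(Q)$. Then*
$$\sup_t\|z(t)\|^2+\int_0^T\|\nabla z\|^2\le C\|z(0)\|^2,$$
*where $C$ depends only on $\Omega$, $T$, $\kappa$ and an upper bound for $\|P\|_{L^2(Q)}$.*

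*Proof.* By (6) with $p=4$,
$$\int_\Omega P|z|^2\le C\|P\|\,\|z\|\,\|z\|_{H^1}\le\frac\kappa2\|\nabla z\|^2+C(1+\|P\|^2)\|z\|^2 .$$
Apply Gronwall's lemma. ∎

**Step 1: one moment estimate.** Put $r=1+|q|^2$. Suppose that $g$ is admissible in (11) and satisfies
$$0\le g\le2r,\qquad |q||\nabla g|\le16g,\qquad Lg\le16g.\tag{20}$$
Test (11) with $z=[g]_n\ge0$. The transport term vanishes by (S4), so
$$\frac12\frac d{dt}\|z\|^2+\mu\|\nabla z\|^2\le16\int_\Omega(1+|\nabla u_n|)\,z^2 .$$
The Lemma, together with (13) and $f_{0,n}\le f_0+1$, gives
$$\sup_t\|[g]_n(t)\|^2+\int_0^T\|\nabla[g]_n\|^2\le C\,\|[g]_{f_0+1}\|^2,\tag{21}$$
with $C$ independent of $n$ and $g$. The right side is finite because $[r]_{f_0+1}=\operatorname{tr}\sigma_0+4\in L^2(\Omega)$.

The weights $g=r$ and $g=r+q_iq_j$ satisfy (20), since for both of them $r/2\le g\le 2r$, $|\nabla g|\le4|q|$ and $Lg\le6$. Subtracting the two moments shows that $\sigma_n$ is bounded in $C([0,T];L^2)\cap L^2(0,T;H^1)$.

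**Step 2: the defect vanishes.** For $k\ge1$ take
$$g_k=G(r),\qquad G(r)=\frac{r^2}{k^2+r}.$$
Direct differentiation gives $0\le rG'\le2G$ and $0\le r^2G''\le2G$. Hence
$$|q||\nabla g_k|=2|q|^2G'\le4g_k,\qquad Lg_k\le\Delta g_k=4G'+4|q|^2G''\le16g_k .$$
Since also $0\le g_k\le r$, condition (20) holds. Moreover $g_k\to0$ pointwise, so dominated convergence, first in $q$ and then in $x$, gives
$$\varepsilon_k:=\|[g_k]_{f_0+1}\|\to0.$$
For $|q|\ge k$ we have $g_k\ge r/2$. Thus $(1-\chi_k)|q|^2\le2g_k$, and (21) yields
$$\|\sigma_n(t)-[\chi_kq\otimes q]_n(t)\|\le C\varepsilon_k\qquad\text{for all }n,k,t.\tag{22}$$

Fix $t$. By (18) and (22), every weak $L^2$ limit point of $\sigma_n(t)$ lies within $C\varepsilon_k$ of $[\chi_kq\otimes q]_f(t)$. Letting $k\to\infty$ identifies it as $\sigma(f(t))$. Therefore, with $\sigma=\sigma(f)$,
$$\sigma_n(t)\rightharpoonup\sigma(t)\ \text{ in }L^2\ \text{ for every }t,\qquad \sigma_n\rightharpoonup\sigma\ \text{ in }L^2(0,T;H^1).\tag{23}$$
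Taking $k=n$ in (22) gives $\sup_t\|\sigma_n-S_n\|\le C\varepsilon_n\to0$. Hence $\overline S=\sigma$, that is, $m=0$.

Since $\sigma\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, inequality (6) gives $\sigma\in L^{2p/(p-2)}(0,T;L^p)$ for $2\le p<\infty$.

**Step 3: the closure.** Take $g=q_iq_j$ in (11). Then
$$[Lg]_n=2(I-\sigma_n)_{ij},\qquad \nabla u_n:[\chi_n\nabla g\otimes q]_n=\big((\nabla u_n)S_n+S_n(\nabla u_n)^{\mathsf T}\big)_{ij}.$$
Take $\varphi\in C^1(\overline\Omega)$ and integrate over $(0,t)$. Replacing $S_n$ by $\sigma_n$ produces an error $O(\varepsilon_n)$. Pass to the limit using (17), (19) and (23), and integrate the transport term by parts. This gives (3) for time-independent $\Phi\in C^1(\overline\Omega)$. Together with $\sup_t\|\sigma(t)\|<\infty$, it also gives $\sigma\in C_w([0,T];L^2)$.

By (6), $u$ and $\sigma$ lie in $L^4(Q)$. So $u\otimes u\in L^2(Q)$, and the quadratic terms of (3) lie in $L^{4/3}(Q)$. Hence (1) extends by density from $W$ to $V$, and (3) extends to $\Phi\in H^1$. Step 5 of §4 then gives the time-dependent test functions. Thus $(u,\sigma)$ is a weak solution of the Oldroyd-B system.

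**Step 4: uniqueness.** Let $(u_1,\sigma_1)$ and $(u_2,\sigma_2)$ now denote any two weak solutions with the same data. Put
$$z=(w,\xi)=(u_1-u_2,\ \sigma_1-\sigma_2).$$
Weak continuity gives $w(0)\in H$, so (1) and (3) at $t=0$ give $z(0)=0$. By (6) and the equations,
$$z\in L^4(Q),\qquad w'\in L^2(0,T;V'),\qquad \xi'\in L^2(0,T;(H^1)')+L^{4/3}(Q).$$
By (S2) we may test the difference of the equations with $z$. Transport by $u_1$ contributes nothing, by (S4), and we find
$$\begin{aligned}\frac12\frac d{dt}\|z\|^2+\nu\|\nabla w\|^2+\mu\|\nabla\xi\|^2+2\|\xi\|^2
={}&-((w\cdot\nabla)u_2,w)-((w\cdot\nabla)\sigma_2,\xi)-(\xi,\nabla w)\\
&+\big((\nabla u_1)\xi+\xi(\nabla u_1)^{\mathsf T}+(\nabla w)\sigma_2+\sigma_2(\nabla w)^{\mathsf T},\ \xi\big).\end{aligned}$$
By Young's inequality, the right side is at most $\frac\nu2\|\nabla w\|^2+\int_\Omega P|z|^2$, where
$$P=C\big(1+|\nabla u_1|+|\nabla u_2|+|\nabla\sigma_2|+|\sigma_2|^2\big)\in L^2(Q).$$
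The Lemma gives $z=0$. This proves (b). ∎
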